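# Massless D-Branes on del Pezzo Surfaces and Kodaira's List

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addington and Aspinwall proposed detecting massless D-branes by monodromy, and exhibited "$\mathbb Q$-massless" objects for several del Pezzo surfaces in Calabi–Yau threefolds. We determine the category generated by all such objects for the monodromy attached to any exceptional collection on any del Pezzo surface. The answer follows Kodaira's list of elliptic fibres, and it also classifies the fractional Calabi–Yau categories generated by these collections. When the surface is contracted to a point we find the $\mathbb Q$-massless objects exactly; for $dP_1,\dots,dP_4$ there are none. We also show that a simple $\mathbb Q$-massless object need not be stable.

## 1 Introduction

Let $X$ be a smooth projective complex threefold with trivial canonical bundle. A loop around a singular point $y=0$ of its stringy Kähler moduli space gives an autoequivalence $T$ of $D^b(X)$. Following Addington and Aspinwall [AA], an object $b$ is **$\mathbb Q$-massless** if $T^qb\cong b[p]$ for some $p,q>0$. Its central charge is then expected to vanish like $y^{p/2q}$, and we call $p/2q$ its **exponent**.

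The main examples in [AA] come from a del Pezzo surface $i:E\hookrightarrow X$ shrinking to a point. That paper produces $\mathbb Q$-massless objects for $\mathbb P^1\times\mathbb P^1$ and $dP_5,\dots,dP_8$, where $dP_n$ is the plane blown up in $n$ general points. It does not show that these are all of them, even for a single Seidel–Thomas twist, and it leaves $dP_1,\dots,dP_4$ open. We settle these questions as cases of a classification.

Let $\mathbf A=\langle V_1,\dots,V_k\rangle\subset D^b(E)$ be generated by a nonempty exceptional collection, and let $H$ be a line bundle on $X$ that is trivial on $E$. Put
$$T_{\mathbf A}=T_{i_*V_1}\cdots T_{i_*V_k},\qquad T=T_{\mathbf A}^{-1}(-\otimes H).\tag{1}$$
Write $\mathbf M$ for the thick subcategory generated by the $\mathbb Q$-massless objects of $T$. If $S$ is the Serre functor of $\mathbf A$, set
$$t=\operatorname{tr}\bigl(S\mid K(\mathbf A)\bigr)-k+2 .$$
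Let $\mathbb P^1_{(n)}$ denote a weighted projective line with $n$ points of weight 2.

**Theorem 1.** *We have $\mathbf M\ne0$ if and only if the $V_j$ are mutually orthogonal or $-2\le t\le1$. In these cases $\mathbf A$ is one of the categories below, $\mathbf M$ is the thick subcategory generated by $i_*\mathbf A^\circ$, and every nonzero $\mathbb Q$-massless object has the exponent shown.*

| type | $k$ | $t$ | $\mathbf A$ | $\mathbf A^\circ$ | exponent |
|---|---|---|---|---|---|
| $I_k$ | $k$ | $2$ | $D^b(k\text{ points})$ | $\mathbf A$ | $1$ |
| $II,III,IV$ | $2,3,4$ | $1,0,-1$ | $D^b$ of the quiver $A_2,A_3,D_4$ | $\mathbf A$ | $\frac56,\frac34,\frac23$ |
| $I_0^*$ | $6$ | $-2$ | $D^b(\mathbb P^1_{(4)})$ | $\mathbf A$ | $\frac12$ |
| $I^*_{k-6}$ | $2,\dots,10$, not $6$ | $-2$ | $D^b(\mathbb P^1_{(k-2)})$ | torsion complexes | $\frac12$ |
| $IV^*,III^*,II^*$ | $8,9,10$ | $-1,0,1$ | $\mathcal O^\perp$ on some $dP_6,dP_7,dP_8$ | $\mathbf A$ | $\frac13,\frac14,\frac16$ |

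The symbols $I^*_n$ with $n<0$ continue Kodaira's series. The exponents below 1 are the reciprocals of the Coulomb branch dimensions of the rank one superconformal theories.

For the contraction of $E$ we can say more. Let $m$ be the index of $E$, and let $D$ be a divisor on $X$ with $mD|_E=-K_E$. The monodromy studied in [AA, §5.1] is $T_\infty=T_{\mathcal O_E}(-\otimes\mathcal O_X(D))$.

**Theorem 2.** *The $\mathbb Q$-massless objects of $T_\infty$ are exactly the following.*

1. *For $\mathbb P^2$ and $dP_1,\dots,dP_4$, the zero object.*
2. *For $\mathbb P^1\times\mathbb P^1$, the objects of the thick subcategory generated by $\mathcal O_E(-1,0)$ and $\mathcal O_E(0,-1)$.*
3. *For $dP_5$, the objects of the thick subcategory generated by the pushforwards of torsion complexes in $\mathcal O_E^\perp\cong D^b(\mathbb P^1_{(5)})$.*
4. *For $dP_6,dP_7,dP_8$, the objects of the thick subcategory generated by $i_*\mathcal O_E^\perp$.*

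*Each satisfies $T_\infty^eb\cong b[2]$, with $e=2$ in cases 2 and 3, and $e=3,4,6$ respectively in case 4.*

Several ingredients have a history. We restrict to an anticanonical curve, as in [Pi, BBG]; this is mirror to the elliptic fibrations of [AKO]. The monodromy matrices in our table appear in the study of 7-branes [DHIZ]. Caorsi and Cecotti [CC] attach fractional Calabi–Yau categories to Kodaira fibres and find them inside rational elliptic surfaces. What is new here is that on a del Pezzo surface nothing else can occur, and that the list accounts for all $\mathbb Q$-massless objects on the threefold. For the particular category $\mathcal O_E^\perp$, hereditary descriptions in degree at least 4 are known [Gé, El], and Serre functors of such residual categories are studied in [Ku2, KP].

Section 2 reduces the problem from $X$ to $\mathbf A$, and section 3 reduces it further to an elliptic curve. Section 4 proves Theorem 1. Section 5 proves Theorem 2 and treats other examples. Section 6 discusses stability.

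## 2 Spherical Functors and $\mathbb Q$-masslessness

Functors are derived, and cones of functors are taken in DG enhancements. We use two facts from [AA, §3]; see also [Ad, HS].

- A spherical functor $F$ with twist $T_F$ and cotwist $C_F$ satisfies $T_FF\cong FC_F[1]$.
- If the cotwist is the Serre functor shifted by $[-n]$, the same holds for the restriction of $F$ to each component of a semiorthogonal decomposition. Moreover $T_F$ is the product of the twists of these restrictions.

In particular, for any smooth surface $E\subset X$ and any admissible $\mathbf A\subset D^b(E)$, the functor $F=i_*|_{\mathbf A}$ is spherical, and its twist satisfies $T_{\mathbf A}F\cong FS[-2]$.

Periodicity is not obviously preserved by cones, so we weaken it. Call a family of objects $(b_n)$ **bounded** if, for every object $c$, the spaces $\operatorname{Hom}^*(c,b_n)$ have bounded total dimension and lie in a range of degrees independent of $n$. Exact functors with left adjoints preserve bounded families.

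For an autoequivalence $\Phi$ of a category $\mathbf D$ and a rational number $s=p/q$ with $q>0$, put
$$\mathbf D_s(\Phi)=\{\,b:\ (\Phi^{qn}b[-pn])_{n\in\mathbb Z}\text{ is bounded}\,\}.$$
This is a thick subcategory, depends only on $s$, and contains every $b$ with $\Phi^qb\cong b[p]$.

**Proposition 3.** *Let $E\subset X$ be a smooth surface, $\mathbf A\subset D^b(E)$ admissible, and $H$ a line bundle on $X$ with $\mathbf A\otimes H|_E=\mathbf A$. Put $T=T_{\mathbf A}^{-1}(-\otimes H)$ and $\Phi=S^{-1}(-\otimes H|_E)[2]$. For $s>0$, the category $D^b(X)_s(T)$ is the thick subcategory generated by $F(\mathbf A_s(\Phi))$.*

*Proof.* Call the latter subcategory $\mathbf N$. It is preserved by $-\otimes H$, because $-\otimes H|_E$ commutes with $\Phi$. We have $TF\cong F\Phi$, so $\mathbf N\subset D^b(X)_s(T)$. Taking right adjoints gives $RT\cong\Phi R$, where $R$ is right adjoint to $F$. Hence $R$ maps $D^b(X)_s(T)$ into $\mathbf A_s(\Phi)$.

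Let $b\in D^b(X)_s(T)$. The triangle defining $T_{\mathbf A}$, evaluated on $Tb$, is
$$FR\,Tb\to Tb\to b\otimes H,$$
and its first term lies in $\mathbf N$. Applying this to the iterates of $b$ and composing, we get a map
$$T^{qn}b\to b\otimes H^{qn}$$
whose cone lies in $\mathbf N$.

The cohomology sheaves of a bounded family lie in a fixed range of degrees. To see this, push forward along a finite map to $\mathbb P^3$ and use Beilinson's spectral sequence. So the source of our map lies in degrees at most $\text{const}-pn$, while the degrees of the target do not depend on $n$. For large $n$ the map is therefore zero, and $b\otimes H^{qn}$ is a summand of its cone. Thus $b\in\mathbf N$. ∎

When $H|_E$ is trivial, $\mathbf A_s(\Phi)=\mathbf A_{2-s}(S)$. It remains to find the categories $\mathbf A_r(S)$ for $r<2$.

## 3 Monodromy on an Elliptic Curve

### 3.1 Restriction

Return to the setting of (1), and fix a smooth curve $C\in|-K_E|$. Restriction $D^b(E)\to D^b(C)$ is spherical with cotwist $\omega_E[1]\otimes-$, which is the Serre functor shifted by $[-1]$. Let $G$ be its restriction to $\mathbf A$, with right adjoint $G^R$. By section 2, the objects $GV_j$ are spherical, there is a triangle
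$$Sa[-2]\to a\to G^RGa,\tag{2}$$
and
$$\Theta G\cong GS,\qquad\text{where }\Theta=T_{GV_1}\cdots T_{GV_k}.\tag{3}$$
For $j<l$, Serre duality gives $\operatorname{Hom}^*(V_j,V_l\otimes\omega_E)=0$, so
$$\operatorname{Hom}^*_E(V_j,V_l)\cong\operatorname{Hom}^*_C(GV_j,GV_l).\tag{4}$$

**Lemma 4.** *No class $x\in K(E)$ with $\chi(x,x)=2$ restricts to zero in $K(C)$.*

*Proof.* Such a class has rank 0, and $\alpha=c_1(x)$ satisfies $\alpha^2=-2$ and $\mathcal O(\alpha)|_C\cong\mathcal O_C$. Since $-K_E$ is ample and $\alpha\cdot K_E=0$, none of $\alpha$, $-\alpha$, $K_E+\alpha$ is effective. As $\chi(\mathcal O(-\alpha))=0$, we get $H^1(\mathcal O(-\alpha))=0$, and dually $H^1(\mathcal O(K_E+\alpha))=0$. But then $H^0(\mathcal O(\alpha))=0$ surjects onto $H^0(\mathcal O_C)$, which is absurd. ∎

### 3.2 Phases

We recall the standard description of $D^b(C)$; see [ST] and [Br, §9]. Every object is a direct sum of shifted semistable sheaves. Each such summand has a nonzero class $(r,d)\in\mathbb Z^2$, its rank and degree, and a real phase. Bundles have phases in $(0,1)$, increasing with slope, and torsion sheaves have phase 1. The Euler form is $\langle(r,d),(r',d')\rangle=rd'-r'd$. Spherical objects are shifted stable sheaves and have primitive classes.

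Autoequivalences act on classes and phases through a surjection onto the central extension $\widetilde{SL}_2(\mathbb Z)\cong B_3$. The twist in an object of class $v$ acts on classes by
$$\tau_v(x)=x-\langle v,x\rangle v .$$
It raises each phase by an amount in $[0,1)$, and fixes only the phases in the directions $\pm v$. Indeed, it is conjugate to tensoring by a line bundle of degree one.

Let $v_j$ be the class of $GV_j$. Let $g=\tau_{v_1}\cdots\tau_{v_k}$ be the image of $\Theta$ in $\widetilde{SL}_2(\mathbb Z)$, with matrix $\bar g$. Its translation number is $\rho=\lim g^n(\phi)/n$, for any phase $\phi$.

**Lemma 5.** *We have $\operatorname{tr}\bar g=t$ and $0\le\rho\le2$. If $t=-2$ then $\rho=1$. If $t=2$ and $\rho<2$, then the $V_j$ are mutually orthogonal.*

*Proof.* Consider the map $K(\mathbf A)_{\mathbb Q}\to\mathbb Q^2$, $x\mapsto\bar x$, induced by $G$. It satisfies $\chi(x,y)-\chi(y,x)=\langle\bar x,\bar y\rangle$, so $S$ acts trivially on its kernel. If it is surjective, (3) gives $\operatorname{tr}\bar g=t$. Otherwise the $v_j$ are parallel, $\chi$ is symmetric, $S$ acts trivially, and both numbers equal 2.

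Twists never lower phases, so $\rho\ge0$, and $\rho$ cannot decrease when the collection is enlarged. Every exceptional collection on a del Pezzo surface is part of a full one [KO]. For a full collection, (3) gives $\Theta^n\mathcal O_C=\omega_E^n|_C[2n]$, so its translation number is 2. Hence $\rho\le2$.

If $t=\pm2$, then $\bar g$ has an integral eigenvector $\delta$, and $g$ shifts the phase of $\delta$ by the integer $\rho$. This integer is odd for $t=-2$ and even for $t=2$. If $\rho=0$, every $\tau_{v_j}$ fixes that phase, so the $GV_j$ all have the same slope. Any two of them are then orthogonal or isomorphic up to shift. The second case would make one of $[V_j]\pm[V_l]$ contradict Lemma 4. Now apply (4). ∎

**Proposition 6.** *If $\mathbf A_r(S)\ne0$ for some $r<2$, then $r=\rho$, and either the $V_j$ are mutually orthogonal or $-2\le t\le1$.*

*Proof.* Take $0\ne a\in\mathbf A_r(S)$, with $r=p/q$. If $Ga=0$, then $Sa\cong a[2]$ by (2), contradicting $r\ne2$. So $Ga$ has an indecomposable summand $b$, of class $v\neq0$.

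By (3), the family $\Theta^{qn}b[-pn]$ is bounded. Testing against $\mathcal O_C$ and a skyscraper sheaf shows that its phases and its classes $\pm\bar g^{qn}v$ are bounded. The first statement gives $r=\rho$. The second says that a power of $\bar g$ fixes $v$, so $|t|\le2$. Lemma 5 deals with $t=2$. ∎

## 4 Kodaira's List

### 4.1 Normal forms

Mutating the collection changes $(v_1,\dots,v_k)$, up to signs, by **Hurwitz moves**
$$(u,w)\mapsto(\tau_uw,\,u)\qquad\text{or}\qquad(u,w)\mapsto(w,\,\tau_w^{-1}u)$$
on adjacent entries. These preserve $g$. Put $\delta=(0,1)$. The next proof is a descent in the style of Perling [Pe].

**Lemma 7.** *Suppose the $v_j$ are primitive and $\tau_{v_1}\cdots\tau_{v_k}$ takes phase $0$ to phase $1$. Then Hurwitz moves and sign changes bring the sequence to the form $(\delta,\dots,\delta,(1,d),(1,d+2))$.*

*Proof.* Set $x_k=-\delta$ and $x_{j-1}=\tau_{v_j}x_j$, so that $x_0=\delta$. Put $c_j=|\langle v_j,x_j\rangle|$. We induct on $k$, and then on $\sum c_j^2$.

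Suppose some $c_j=0$, so $v_j=\pm x_{j-1}$. Moves of the first kind carry this entry to the front, where it becomes $\pm x_0=\pm\delta$. The remaining $k-1$ entries still satisfy the hypothesis, and we conclude by induction.

Now suppose all $c_j>0$. The phases of $x_k,\dots,x_0$ increase strictly from 0 to 1, and $k\ge2$. Thus $x_1,\dots,x_{k-1}$ have positive rank. Let $j$ be the least index for which $x=x_j$ has maximal rank. Choose the signs of $u=v_j$ and $w=v_{j+1}$ so that $a=\langle u,x\rangle$ and $b=\langle x,w\rangle$ are positive. Then
$$x_{j-1}=x-au,\qquad x_{j+1}=x-bw,$$
so $u$ has positive rank and $w$ has nonnegative rank. With $\mu=\langle u,w\rangle$ we have $\mu x=bu+aw$, and taking ranks gives $\mu>0$. Moreover
$$\lambda:=\langle x_{j+1},x_{j-1}\rangle=a^2+b^2-\mu ab\ \ge0,$$
with equality only if $x_{j\pm1}$ are the two endpoints, that is, only if $k=2$.

The two Hurwitz moves on $(u,w)$ replace $(c_j,c_{j+1})=(a,b)$ by $(b,|a-\mu b|)$ and $(|b-\mu a|,a)$ respectively, and fix the other $c_l$. Suppose $\lambda>0$ and $a\ge b$. Then $a-\mu b<a$, and $a(a-\mu b)=\lambda-b^2>-a^2$. So the first move lowers $\sum c_l^2$. If $b\ge a$, the second move does.

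We are left with $\lambda=0$ and $k=2$. As $\mu=a/b+b/a$ is an integer, $a=b$ and $\mu=2$. Then $a(w-u)=x_0-x_2=2\delta$, and $\langle u,w\rangle=2$ shows that $u$ and $w$ have rank $a$. If $a=2$, one of $u$ and $w=u+\delta$ is not primitive. So $a=1$ and $w=u+2\delta$. ∎

For $|t|<2$ we use a theorem of Cadavid and Vélez [CV]: *any two shortest factorizations of the monodromy matrix of a Kodaira fibre into positive Dehn twists are related by Hurwitz moves.*

There are six conjugacy classes of elliptic elements in $SL_2(\mathbb Z)$, namely the monodromies of $II,III,IV,IV^*,III^*,II^*$. The abelianization map to $\mathbb Z/12$ sends each $\tau_v$ to 1, and sends these classes to $2,3,4,8,9,10$. Since $k\le\operatorname{rank}K(E)\le11$, an elliptic $\bar g$ has $k$ equal to one of these six numbers. The number $k$ then determines its conjugacy class, and our factorization is a shortest one.

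Multiplying matrices gives
$$\operatorname{tr}\bigl(\tau_\delta^n\tau_{(1,0)}\bigr)=2-n,\qquad\operatorname{tr}\bigl(\tau_\delta^n\tau_{(1,0)}\tau_{(1,3)}\bigr)=n-7.\tag{5}$$
So the first product with $n=1,2,3$ and the second with $n=6,7,8$ are normal forms for all six classes.

**Proposition 8.** *If $-2\le t\le1$, then $\mathbf A$ is equivalent to the category listed in Theorem 1.*

*Proof.* Use Lemmas 5 and 7 if $t=-2$, and (5) otherwise. After mutating, shifting the $V_j$, and composing $G$ with an autoequivalence of $D^b(C)$, we may assume that the objects $GV_j$ are
$$\mathcal O_{p_1}[-1],\ \dots,\ \mathcal O_{p_n}[-1],$$
followed by either

- a line bundle $L$, with $n=1,2,3$; or
- line bundles $L_1,L_2$ with $\nu=\deg L_2-\deg L_1$, where $\nu=2$, or $\nu=3$ and $n=6,7,8$.

The points $p_j$ are distinct by Lemma 4. By (4) the collection is strong, so $\mathbf A$ is the derived category of its endomorphism algebra [Bo]. In the first case this is the path algebra of a star with $n$ arms, of type $A_2$, $A_3$ or $D_4$.

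In the second case put $L=L_2\otimes L_1^{-1}$. The only nontrivial compositions are
$$H^0(L)\otimes\operatorname{Ext}^1(\mathcal O_{p_j},L_1)\to\operatorname{Ext}^1(\mathcal O_{p_j},L_2),$$
given by evaluation at $p_j$. The algebra therefore depends only on the images of the $p_j$ under the map $C\to\mathbb P^{\nu-1}$ defined by $L$.

By (4), the class $x=a([V_k]-[V_{k-1}])+\sum_{j\le n}m_j[V_j]$ has $\chi(x,x)=\sum m_j^2+(2-\nu)a^2$. So Lemma 4 gives
$$L^a\not\cong\mathcal O_C\Bigl(\sum m_jp_j\Bigr)\quad\text{whenever}\quad\sum m_j^2+(2-\nu)a^2=2.\tag{6}$$

If $\nu=2$, then (6) with $a=1$ says that the images of the $p_j$ in $\mathbb P^1$ are distinct. Give these points weight 2, and let $U_j$ be the simple sheaf at the $j$th point with $\operatorname{Ext}^1(U_j,\mathcal O)\neq0$. Let $\mathcal O(1)$ be pulled back from $\mathbb P^1$. Then $(U_1[-1],\dots,U_n[-1],\mathcal O,\mathcal O(1))$ is a full strong exceptional collection on $\mathbb P^1_{(n)}$, as follows from the canonical tilting bundle of [GL]. It has the same algebra as ours.

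If $\nu=3$, blow up $\mathbb P^2$ at the points $p_j$ to get $E'$, with exceptional curves $\ell_j$ and line class $h$. The proper transform of $C$ is an irreducible anticanonical curve of square $9-n>0$. A $(-2)$-curve would be disjoint from it, and its class $ah-\sum m_j\ell_j$ would violate (6). So $E'$ is del Pezzo. Finally,
$$\mathcal O_{E'}^\perp=\langle\mathcal O_{\ell_1}(-1)[-1],\dots,\mathcal O_{\ell_n}(-1)[-1],\mathcal O(-2h),\mathcal O(-h)\rangle$$
has the same algebra as ours, by (4) applied to $E'$. ∎

### 4.2 Proof of Theorem 1

By Propositions 3 and 6, $\mathbf M=0$ outside the stated cases. In those cases $\mathbf A$ is given by Proposition 8 or is a sum of points, and its Serre functor is known:

- For points, $S=\mathrm{id}$.
- For $A_2,A_3,D_4$, we have $S^N\cong[N-2]$ with $N=3,4,6$ [MY].
- For $\mathcal O^\perp$ on $dP_6,dP_7,dP_8$, we have $S^3\cong[4]$, $S^4\cong[6]$, $S^6\cong[10]$ respectively [Ku2], [AA, §4.2].
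- For $\mathbb P^1_{(k-2)}$, we have $S=\omega[1]\otimes-$ with $\deg\omega=(k-6)/2$ [GL].

In the last case, if $k=6$ then $S^2\cong[2]$. If $k\ne6$, every torsion complex $a$ satisfies $S^2a\cong a[2]$. On the other hand, a sheaf $a$ of positive rank has $\chi(\mathcal O,a\otimes\omega^{n})$ unbounded. Every complex is the sum of its shifted cohomology sheaves, so $\mathbf A_1(S)$ consists of the torsion complexes.

In every case, then, $\mathbf A^\circ=\mathbf A_r(S)$ for an explicit $r<2$, and each of its objects is periodic up to shift. By Proposition 6, $r=\rho$ and no other $r<2$ contributes. Since $TF\cong FS^{-1}[2]$, the objects of $i_*\mathbf A^\circ$ are $\mathbb Q$-massless with exponent $1-\rho/2$. By Proposition 3, every nonzero $\mathbb Q$-massless object lies in the thick subcategory they generate and has that exponent.

Finally, $k=11$ forces $K(\mathbf A)=K(E)$, where $S$ is unipotent and $t=2$. So $k\le10$ when $t=-2$. ∎

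**Corollary 9.** *The category $\mathbf A$ is fractional Calabi–Yau if and only if $S$ has finite order on $K(\mathbf A)$. This happens exactly in types $I_k,II,III,IV,I_0^*,IV^*,III^*,II^*$. The dimension is $0$ in type $I_k$ and $k/6$ otherwise.*

*Proof.* Suppose $S$ has finite order on $K(\mathbf A)$. If the $v_j$ are parallel, then $\rho=0$ and we are in type $I_k$. Otherwise $\bar g$ has finite order. It is not the identity, because $12\nmid k$. So it is elliptic, or it is $-1$ and $k=6$. The rest follows from the formulas above. ∎

## 5 Examples

### 5.1 Del Pezzo Surfaces

We now prove Theorem 2. Take $\mathbf A=\langle\mathcal O_E,\dots,\mathcal O_E(m-1)\rangle^\perp$ and $H=\mathcal O_X(E+mD)$, which is trivial on $E$. The twist of $i_*$ on all of $D^b(E)$ is $-\otimes\mathcal O_X(E)$. Factorizing it gives $T_\infty^m=T$, as in [AA, §5.1].

More generally, let $V$ be an exceptional bundle of rank $r$ and class $v$, and let $\mathbf A=V^\perp$. Then $\bar g\tau_v=\tau_\delta^{-K_E^2}$, so
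$$t=2-r^2K_E^2.\tag{7}$$

#### 5.1.1 $\mathbb P^2$ and $dP_1,\dots,dP_4$

For $\mathbb P^2$ we have $T_\infty^3=-\otimes H$, which preserves cohomological degrees. So there are no nonzero $\mathbb Q$-massless objects.

For $dP_1,\dots,dP_4$, equation (7) gives $t\le-3$, so $\mathbf M=0$. Here $Ga=0$ would force $a$ to have finite support, which is impossible for $0\ne a\in\mathcal O_E^\perp$. The proof of Proposition 6 therefore shows that no positive power of $S$ acts on a nonzero object as a shift. This confirms the expectation in [AA, §5.1.7].

#### 5.1.2 $\mathbb P^1\times\mathbb P^1$

This is type $I_2$. The category $\mathbf M$ is the orthogonal sum of the categories generated by two spherical sheaves, and $T[-2]$ fixes both sheaves. It therefore preserves the cohomology sheaves of objects of $\mathbf M$. In the category generated by a 3-spherical object, an indecomposable is determined by its cohomology [KYZ]. Hence $T_\infty^2b\cong b[2]$ for all $b\in\mathbf M$.

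#### 5.1.3 $dP_6$, $dP_7$ and $dP_8$

Theorem 1 and (7) identify $\mathbf M$. We must show that every object of $\mathbf M$ is periodic, including cones of morphisms that do not come from $E$. The argument is a local version of those in [Ku2, KP].

Pass to the formal completion $\hat X$ along $E$, which does not change the category of complexes supported on $E$. Write $\mathcal O(1)=\mathcal O(-E)$. Since $H^1(E,\mathcal O(j))=0$ for all $j$, the bundle $H$ is trivial on $\hat X$. Thus for $b$ supported on $E$,
$$T_\infty^eb\cong\bigl(T_{\mathcal O_E(-e)}\cdots T_{\mathcal O_E(-1)}b\bigr)(e).\tag{8}$$

The surface $E$ is a hypersurface of degree $e=3,4,6$ in the stack $P=\mathbb P^3$, $\mathbb P(1,1,1,2)$ or $\mathbb P(1,1,2,3)$. In each case $\omega_P=\mathcal O(-e-1)$.

By the same vanishing, the homogeneous coordinates lift to $\hat X$. Together with the equation of $E$, they define a map $\iota:\hat X\to\hat Y$, where $\hat Y$ is the total space of $\mathcal O_P(-1)$ completed along $P$. We have $\iota^{-1}(P)=E$ as schemes, so $\iota$ is a closed embedding. Its image is a divisor in $|\mathcal O(e)|$, since $H^1(P,\mathcal O(j))=0$ for all $j$.

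Put $W_j=\mathcal O_P(j)$ on $\hat Y$, so $\iota^*W_j=\mathcal O_E(j)$. The space $\operatorname{Hom}^*(W_j,W_l)$ is built from $H^*(P,\mathcal O(l-j))$ and $H^*(P,\mathcal O(l-j-1))$. The cohomology of $\mathcal O_P(j)$ vanishes for $-e\le j\le-1$. Hence $W_{-e},\dots,W_{-1}$ is an exceptional collection, and
$$\operatorname{Hom}^*(W_j,W_l(-e))=0\quad\text{for }-e\le j<l\le-1.\tag{9}$$

**Lemma 10.** *If $\iota_*b\in\langle W_{-e},\dots,W_{-1}\rangle$, then $T_\infty^eb\cong b[2]$.*

*Proof.* Let $w_j\to\iota_*b$ be the projection to $\langle W_j,\dots,W_{-1}\rangle$ given by the right adjoint of the inclusion, with $w_0=0$. Put $b_j=\operatorname{Cone}(\iota^*w_j\to b)$. For $j>-e$, the triangle $w_j(-e)\to w_j\to\iota_*\iota^*w_j$ and (9) give
$$U:=\operatorname{Hom}^*(\mathcal O_E(j-1),b_j)=\operatorname{Hom}^*\bigl(W_{j-1},\operatorname{Cone}(w_j\to\iota_*b)\bigr).$$
So the cone of $w_j\to w_{j-1}$ is $U\otimes W_{j-1}$. The octahedral axiom gives a triangle
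$$U\otimes\mathcal O_E(j-1)\to b_j\to b_{j-1}$$
whose first map is evaluation. That is, $b_{j-1}=T_{\mathcal O_E(j-1)}b_j$.

By hypothesis $w_{-e}=\iota_*b$, so $b_{-e}=\operatorname{Cone}(\iota^*\iota_*b\to b)=b(-e)[2]$. Now use (8). ∎

We have $D^b(P)=\langle\mathcal O(-e),\dots,\mathcal O(-1),\mathcal O\rangle$, and objects of $\mathcal O_E^\perp$ have no cohomology. So the hypothesis of Lemma 10 holds on $i_*\mathbf A$. It is preserved by shifts, cones and summands, so it holds on all of $\mathbf M$.

#### 5.1.4 $dP_5$

Here $k=7$ and $t=-2$, so the type is $I_1^*$. Let $P$ be a smooth quadric containing $E\subset\mathbb P^4$, and put $e=2$.

Embed $\hat X$ in the completed total space of $\mathcal O_{\mathbb P^4}(-1)$ as above. Since $H^1(\mathbb P^4,\mathcal I_E(j))=0$ for all $j$, the equation of $P$ lifts to a section of $\mathcal O(2)$ vanishing on $\hat X$. Let $\hat Y$ be its zero locus. Then (9) and Lemma 10 hold unchanged.

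Now $D^b(P)=\langle\mathcal O(-2),\mathcal O(-1),\Sigma,\mathcal O\rangle$, where $\Sigma$ is the spinor bundle [Ka]. A given $b\in\mathbf M$ is built from finitely many torsion sheaves $a$ on $\mathbb P^1_{(5)}$. It suffices to choose $P$ so that $\operatorname{Hom}^*(\Sigma|_E,a)=0$ for each of them.

The bundles $\Sigma,\Sigma(-1),\Sigma(-2)$ have no cohomology. So $\Sigma|_E\in\mathbf A$, and $H^*(E,\Sigma(1))=H^*(P,\Sigma(1))=\mathbb C^4$. The inverse Serre functor of $\mathbf A$ is $(-\otimes\mathcal O(1))[-2]$ followed by left mutation through $\mathcal O_E$. The sequence $0\to\Sigma\to\mathcal O^4\to\Sigma(1)\to0$ thus gives $S^{-1}(\Sigma|_E)\cong\Sigma|_E[-1]$. Hence $\Sigma|_E$ corresponds to a torsion complex.

Different quadrics give non-isomorphic bundles $\Sigma|_E$. Indeed, a general section of $\Sigma(1)|_E$ vanishes at two points, and the line through them lies on $P$ and on no other quadric of the pencil. There are only countably many split rank two bundles on $E$, and only countably many indecomposable torsion complexes supported at a given point of $\mathbb P^1_{(5)}$. So for all but countably many $P$, the object $\Sigma|_E$ is supported away from our sheaves $a$. This completes the proof of Theorem 2. ∎

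### 5.2 Other Collections

Every row of the table occurs. Let $\ell_j$ denote exceptional curves.

- The sheaves $\mathcal O_{\ell_j}(-1)$ give $I_k$ for $k\le8$.
- The collection $(\mathcal O_{\ell_1}(-1),\dots,\mathcal O_{\ell_n}(-1),\mathcal O)$ with $n=1,2,3$ gives $II,III,IV$.
- On $\mathbb P^1\times\mathbb P^1$ blown up in $n\le7$ general points, the $\mathcal O_{\ell_j}(-1)$ followed by $\mathcal O$ and $\mathcal O(0,1)$ give $I^*_{n-4}$.
- By (7), the orthogonal on $dP_8$ to the pullback of $T_{\mathbb P^2}$ gives $I_4^*$.
- The categories $\mathcal O_E^\perp$ of section 5.1.3 give $IV^*,III^*,II^*$.

The last three types also occur in less obvious ways. On $dP_8$, the orthogonal to $\mathcal O$ and $\mathcal O(\ell_1-\ell_2)$ has $k=9$ and $t=0$. It is therefore equivalent to $\mathcal O^\perp$ on a del Pezzo surface of degree 2.

### 5.3 Other Contractions

Proposition 3 also applies to the two remaining examples of [AA, §5.2], where $E$ is not del Pezzo.

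For the blow-down of $dP_{16}$ to the plane, $\mathbf A$ is generated by the sixteen orthogonal sheaves $\mathcal O_{\ell_j}(-1)$, and $\Phi$ shifts each by 2. So these sheaves generate $\mathbf M$.

For the conic bundle with nine singular fibres, $\mathbf A\cong D^b(\mathbb P^1_{(9)})$, linearly over the base [Ku1], and $H|_E$ is the fibre class. Thus $\Phi$ is tensoring by $\omega^{-1}(1)[1]$, and $\omega^{-1}(1)$ has degree $-3/2\ne0$. As in section 4.2, $\mathbf M$ is generated by the objects of $\mathbf A$ supported on fibres. Besides the eighteen sheaves found in [AA], these include $\mathcal O_f(-1)$ for every smooth fibre $f$.

## 6 Discussion

In [AA, §6] it is asked whether a Seidel–Thomas twist has only one $\mathbb Q$-massless object, and whether every simple $\mathbb Q$-massless object of $\mathbf A$ gives a stable D-brane. We take "simple" to mean that the only endomorphisms are scalars. The first answer is yes among stable objects, up to shift. The second is no.

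**Proposition 11.** *Fix any Bridgeland stability condition on $D^b(X)$.*

1. *Let $E$ be del Pezzo. Every semistable $\mathbb Q$-massless object for $T_{\mathcal O_E}^{-1}$ is a shift of $\mathcal O_E^{\oplus n}$.*
2. *Let $E$ be $dP_6$, $dP_7$ or $dP_8$. Then some simple object $a\in\mathcal O_E^\perp$ has $i_*a$ $\mathbb Q$-massless for $T_\infty$ but not stable.*

*Proof.* (1) By Theorem 1, such an object $b$ lies in the thick subcategory generated by $\mathcal O_E$. Since $\operatorname{Ext}^1_X(\mathcal O_E,\mathcal O_E)=0$, its cohomology sheaves are sums of copies of $\mathcal O_E$. If there were more than one, a nonzero map from the top one to the bottom one would give a nonzero map $b\to b[-j]$ with $j>0$. A semistable object admits no such map.

(2) Take $(-1)$-curves $\ell,\ell'$ with $\ell\cdot\ell'=1$. Let $a$ and $a'$ be the line bundles on $\ell\cup\ell'$ of bidegrees $(0,-1)$ and $(-1,0)$. Both are simple and have no cohomology, so both give $\mathbb Q$-massless objects. There are nonzero maps
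$$a\twoheadrightarrow\mathcal O_{\ell'}(-1)\hookrightarrow a',\qquad a'\twoheadrightarrow\mathcal O_{\ell}(-1)\hookrightarrow a .$$
If $i_*a$ and $i_*a'$ were both stable, these maps would force them to have equal phase and hence to be isomorphic. They are not isomorphic. ∎

Two limitations should be noted. First, for a general exceptional collection, we have shown that $\mathbf M$ is generated by periodic objects and consists exactly of the objects in $D^b(X)_{2-\rho}(T)$. We have proved that every object of $\mathbf M$ is itself periodic only in the setting of Theorem 2. Second, Theorem 1 concerns the autoequivalences (1). We do not claim that each of them is the monodromy around a point of the stringy Kähler moduli space of a given compact $X$.
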